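\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\IP}{\mathbb P}
\newcommand{\aA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\scH}{\mathscr H}
\newcommand{\PPPP}{\mathfrak P}

\theoremstyle{plain}
\newtheorem*{mta}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
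\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of exponential mixing for the complex Ginzburg--Landau equation with a localised degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nersesyan proved exponential mixing for the quintic complex Ginzburg--Landau equation on the three-dimensional torus, forced by a bounded noise consisting of a few Fourier modes multiplied by a cut-off. His proof rests on a coupling criterion of Kuksin, Nersesyan, and Shirikyan. We give a short proof that does not use this criterion. The probabilistic part is reduced to a Doeblin--Fortet inequality, obtained by cutting the law of the noise into finitely many pieces and translating each piece by a constant vector. The algebraic part is reduced to an identity for a $2\times2$ matrix and the Stone--Weierstrass theorem. As a by-product, the cut-off no longer has to attain its maximum on an open set.
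\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

We study the complex Ginzburg--Landau (CGL) equation
\begin{equation}\label{cgl}
\p_tu+Lu+B(u)=\chi(x)\eta(t,x),\qquad x\in\T^3=\R^3/2\pi\Z^3,
\end{equation}
in which
$$
L=-(\nu+i)\Delta+\gamma,\qquad B(u)=ic|u|^4u,\qquad \nu,\gamma,c>0,
$$
and $\chi:\T^3\to\R_+$ is a smooth function whose support may be arbitrarily small. The model example of a noise is
\begin{equation}\label{noise}
\eta(t,x)=\sum_{l=1}^{14}\eta^l(t)\varphi_l(x).
\end{equation}
Here $\varphi_l$ are the functions $1,\cos x_j,\sin x_j,i,i\cos x_j,i\sin x_j$ ($j=1,2,3$), each multiplied by a positive constant, and $\eta^l$ are independent copies of the random Haar series
\begin{equation}\label{haar}
\sum_{k\ge0}\xi_kh_0(t-k)+\sum_{j\ge1}\sum_{m\ge0}j^{-q}\xi_{jm}h_{jm}(t),\qquad q>1.
\end{equation}
In this series, $h_0$ is the indicator of $[0,1)$. The function $h_{jm}$ equals $1$ on the left half of $[m2^{1-j},(m+1)2^{1-j})$, equals $-1$ on the right half, and vanishes elsewhere. The real random variables $\xi_k,\xi_{jm}$ are i.i.d.\ with a Lipschitz density~$\rho$.

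The values $u_k=u(k)$ form a Markov process $(u_k,\IP_u)$ in $H^1(\T^3;\C)$. We write $\PPPP_k$ and $\PPPP_k^*$ for its Markov operators, and we set
$$
\scH(u)=\int_{\T^3}\Big(\frac12|\nabla u|^2+\frac c6|u|^6\Big)\dd x,\qquad
\scH(\lambda)=\int_{H^1}\scH(u)\,\lambda(\dd u).
$$

\begin{mta}
Let $\rho$ have bounded support and let $\rho(0)>0$. Then, for every smooth $\chi\ge0$, the process $(u_k,\IP_u)$ has exactly one stationary measure $\mu\in\PP(H^1)$, and there are $C,\varkappa>0$ such that
\begin{equation}\label{mix}
\|\PPPP_k^*\lambda-\mu\|_{L(H^1)}^*\le Ce^{-\varkappa k}\big(1+\scH(\lambda)\big),\qquad \lambda\in\PP(H^1),\ k\ge1.
\end{equation}
\end{mta}

This is the main theorem of Nersesyan~\cite[Theorem~A]{N}, who assumes in addition that the set $\Lambda=\{\chi=\max\chi\}$ has an interior point. We prove it for a wider class of noises in Theorem~\ref{T:main}. Remark~\ref{R:compare} compares that class with the one in~\cite{N}. The separate result of~\cite{N} on controllability of the nonlinear equation is not discussed here.

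For the ergodic theory of randomly forced PDEs in general, see the book~\cite{KS}. Noise acting on a few Fourier modes was treated by Hairer and Mattingly~\cite{HM06,HM08,HM11} in the white-in-time case, and by Kuksin, Nersesyan, and Shirikyan~\cite{KNS} in the bounded case. For noise localised in the physical space, see Shirikyan~\cite{S} and the recent work~\cite{LXZ}.

The proof in~\cite{N} consists in checking the hypotheses of the main theorem of~\cite{KNS}, and most of the difficulty lies in that theorem. It uses analyticity in the noise, an approximate right inverse of the linearised equation, a nonlinear transformation of the law of the noise, a coupling, and a Kantorovich functional. The later criterion of Chen, Xiang, and Zhang~\cite{CXZ}, designed for equations without smoothing, also goes through an approximate inverse and a coupling. The closest work to ours is that of Liu and Lu~\cite{LL} on Gaussian noise. They compensate a compact operator locally by finite-rank controls, glue these controls into a nonlinear shift by a partition of unity, and conclude by a Gaussian change of variables, a coupling, and a weak Harris theorem.

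Our proof is shorter for two reasons.

First, we use the local compensation found in~\cite{LL}, but we apply the partition of unity to the \emph{law of the noise} and never glue the controls. Each piece of the law is then moved by a constant vector, and the only measure theory required is that a compactly supported Lipschitz density changes by $O(|h|)$ in $L^1$ under a translation by~$h$. This gives an inequality of Doeblin--Fortet type~\cite{DF}, from which mixing follows in a few lines. No analyticity, nonlinear change of variables, or coupling occurs. The principle that such an inequality and irreducibility yield a spectral gap is that of~\cite{HM08}.

Second, the control problem becomes easier. We need to reach only the image of the linearised flow, so the backward uniqueness (density of solutions) step of~\cite{N} disappears. As in~\cite{KNS,N}, we differentiate an orthogonality relation in time and use the roughness of the noise, and as in~\cite{N}, we end with unique continuation. In between, the identity
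$$
DB(\psi)^2=-5c^2|\psi|^8\,\mathrm{Id}
$$
and the Stone--Weierstrass theorem replace the induction on subspaces and on powers of~$\chi$, the trigonometric computations, and the passage to the set~$\Lambda$. The idea of verifying a bracket condition through the algebra generated by the forced modes goes back to~\cite{BM,HM11}.

Apart from textbook facts, the only result we quote without proof is the well-posedness of~\eqref{cgl} in $H^1$, which is needed to state the theorem. Section~\ref{S:1} contains the mixing criterion and its application, and Section~\ref{S:2} treats the linearised equation. In Section~\ref{S:3}, we check the hypotheses for the noise~\eqref{noise} and deduce Theorem~A. The Appendix proves the standard a priori estimates and the unique continuation property, both of which are cited in~\cite{N}.

\subsubsection*{Notation}

All vector spaces are real. In particular, $L^2=L^2(\T^3;\C)$ has the scalar product $(u,v)=\Re\int u\bar v\,\dd x$, which also denotes the duality between the Sobolev spaces $H^s$ and $H^{-s}$. We put $J=[0,1]$.

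For a metric space $X$, we write $B_X(u,r)$ for a closed ball and $\PP(X)$ for the set of Borel probability measures. The Lipschitz constant of a function $f$ is $\Lip f$, and $\osc f=\sup f-\inf f$ when $f$ is real. With $\langle f,\mu\rangle=\int f\,\dd\mu$, the dual-Lipschitz distance is
$$
\|\mu_1-\mu_2\|_{L(X)}^*=\sup\big\{|\langle f,\mu_1\rangle-\langle f,\mu_2\rangle|:\ \sup|f|+\Lip f\le1\big\}.
$$
The value of a constant $C$ may differ from one occurrence to the next.

\section{Exponential mixing}\label{S:1}

\subsection{Abstract criterion}

Let $H$ and $E$ be separable Hilbert spaces, let $S:H\times E\to H$ be a $C^1$ map, and let $\eta_k$ be i.i.d.\ random variables in $E$ whose law $\ell$ satisfies the following condition.
\begin{description}
\item[(N)] The measure $\ell$ is the law of $\sum_jb_j\xi_je_j$, where $\{e_j\}$ is an orthonormal basis of $E$, $b_j>0$, $\sum_jb_j^2<\infty$, and the $\xi_j$ are independent and have Lipschitz densities supported in $[-1,1]$.
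\end{description}
Then $\KK=\supp\ell$ is compact. Let $E_N$ be the span of $e_1,\dots,e_N$. The measure $\ell$ is the product of a measure on $E_N^\perp$ and a measure on $E_N$ with a compactly supported Lipschitz density. Hence, for every bounded Borel function $F:E\to\R$,
\begin{equation}\label{shift}
\Big|\int_E\big(F(\eta+h)-F(\eta)\big)\,\ell(\dd\eta)\Big|\le C_N\|h\|\sup|F|,\qquad h\in E_N.
\end{equation}

Let $X\subset H$ be a compact set with $S(X\times\KK)\subset X$. We consider the Markov process $u_k=S(u_{k-1},\eta_k)$ in $X$ under two further conditions.
\begin{description}
\item[(C)] For each $u\in X$ and $\ell$-a.e.\ $\eta$, the operator $D_uS(u,\eta)$ is compact, and its image lies in the closure of the image of $D_\eta S(u,\eta)$.
\item[(R)] There is $\hat u\in X$ such that, for each $\delta>0$, one can find $m\ge1$ and $p>0$ with $\IP_u\{\|u_m-\hat u\|\le\delta\}\ge p$ for all $u\in X$.
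\end{description}

\begin{theorem}\label{T:crit}
If {\rm(N)}, {\rm(C)}, and {\rm(R)} hold, then there are a stationary measure $\mu\in\PP(X)$ and numbers $C,\sigma>0$ such that, for every Lipschitz $f:X\to\R$,
$$
\sup_X|\PPPP_kf-\langle f,\mu\rangle|\le Ce^{-\sigma k}(\osc f+\Lip f),\qquad k\ge0.
$$
\end{theorem}

\begin{proof}
In the first two steps, we find $C_*>0$, independent of $f$, such that
\begin{equation}\label{DF}
\Lip(\PPPP_1f)\le\tfrac12\Lip f+C_*\osc f.
\end{equation}

{\it Step 1. Local compensation.} Fix $u_*\in X$, and let $\zeta\in E$ be such that the property in (C) holds for $T=D_uS(u_*,\zeta)$ and $A=D_\eta S(u_*,\zeta)$. Let $\Pi_N$ be the orthogonal projection of $H$ onto $A(E_N)$. These projections converge to the identity on the closure of $A(E)$, uniformly on compact sets. So $\|T-\Pi_NT\|<1/4$ for some $N$. Writing $\Pi_NT=-A\Phi$ with a bounded linear map $\Phi:H\to E_N$, we get $\|T+A\Phi\|<1/4$. By the continuity of $DS$ and the mean value inequality, there is $r>0$ such that
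\begin{equation}\label{contr}
\big\|S\big(u',\eta+\Phi(u'-u)\big)-S(u,\eta)\big\|\le\tfrac14\|u'-u\|
\end{equation}
for all $u,u'\in B_H(u_*,r)$ and $\eta\in B_E(\zeta,2r)$.

{\it Step 2. Cutting and translating the noise.} By compactness, the maps $S(\cdot,\eta)$, $\eta\in\KK$, have a common Lipschitz constant $K\ge1$ on $X$. As $\zeta$ varies, the open balls with centre $\zeta$ and radius $r=r(\zeta)$ cover a set of full measure. Since $E$ is separable, finitely many of them, with data $(\zeta_i,r_i,\Phi_i)$, $1\le i\le n$, cover a set of measure at least $1-1/(4K)$. Take Lipschitz functions $\theta_i:E\to[0,1]$ equal to $1$ on $B_E(\zeta_i,r_i)$ and to $0$ outside $B_E(\zeta_i,2r_i)$, and put
$$
g_i=\theta_i\prod_{j<i}(1-\theta_j),\qquad g_0=\prod_{j\le n}(1-\theta_j).
$$
Then $g_0+\dots+g_n=1$ and $\langle g_0,\ell\rangle\le1/(4K)$.

After subtracting a constant, extend $f$ to a function $H\to[0,\osc f]$ with the same Lipschitz constant. Let $u,u'\in B_X(u_*,\min_ir_i)$ and $h_i=\Phi_i(u'-u)$. Then
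\begin{align*}
\PPPP_1f(u')-\PPPP_1f(u)
&=\int g_0(\eta)\big[f(S(u',\eta))-f(S(u,\eta))\big]\ell(\dd\eta)\\
&\quad+\sum_{i=1}^n\int g_i(\eta)\big[f(S(u',\eta+h_i))-f(S(u,\eta))\big]\ell(\dd\eta)\\
&\quad+\sum_{i=1}^n\int g_i(\eta)\big[f(S(u',\eta))-f(S(u',\eta+h_i))\big]\ell(\dd\eta).
\end{align*}
Each of the first two lines is at most $\frac14\|u'-u\|\Lip f$ in absolute value, the first by the choice of $g_0$ and the second by~\eqref{contr}. For the third line, apply~\eqref{shift} to $F(\eta)=g_i(\eta)f(S(u',\eta))$ and use $|g_i(\eta+h_i)-g_i(\eta)|\le C\|h_i\|$. This bounds the $i$-th term by $C\|h_i\|\osc f$. Thus
\begin{equation}\label{local}
|\PPPP_1f(u')-\PPPP_1f(u)|\le\big(\tfrac12\Lip f+C\osc f\big)\|u'-u\|
\end{equation}
in a neighbourhood of $u_*$, and neither the neighbourhood nor $C$ depends on~$f$.

Cover $X$ by finitely many such neighbourhoods, and let $d>0$ be a Lebesgue number of the cover. Then~\eqref{local} holds with one constant whenever $\|u'-u\|<d$. For the remaining pairs it holds with $C=1/d$, because $\osc\PPPP_1f\le\osc f$. This proves~\eqref{DF}.

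{\it Step 3. Contraction.} Take $m$ and $p$ from (R) for $\delta=1/(32C_*)$. Under every $\IP_u$, the law of $u_m$ has a part of mass $p$ carried by $B_X(\hat u,\delta)$. This fact and the iteration of~\eqref{DF} give, respectively,
\begin{align*}
\osc\PPPP_mf&\le(1-p)\osc f+2p\delta\Lip f,\\
\Lip\PPPP_mf&\le\tfrac12\Lip f+2C_*\osc f.
\end{align*}
For the seminorm $[f]=\osc f+\frac p{4C_*}\Lip f$, we obtain
$$
[\PPPP_mf]\le\max\{1-p/2,\,3/4\}\,[f].
$$
As $\osc\PPPP_kf$ does not increase with $k$, it is at most $Ce^{-\sigma k}[f]$. A stationary measure $\mu$ exists by the Bogolyubov--Krylov argument, and $\langle f,\mu\rangle=\langle\PPPP_kf,\mu\rangle$ lies between the minimum and the maximum of $\PPPP_kf$. The theorem follows.
\end{proof}

\subsection{Formulation and proof}\label{S:1.2}

Let $\HH\subset H^2$ be a finite-dimensional space containing the function $1$, with a basis $\varphi_1,\dots,\varphi_n$. Put $E=L^2(J;\HH)$, and write $\eta(t)=\sum_l\eta^l(t)\varphi_l$ for $\eta\in E$. We now let the force in~\eqref{cgl} be any process whose pieces $\eta_k=\eta(k-1+\cdot)|_J$ are i.i.d.\ in $E$, with law $\ell$.

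Equation~\eqref{cgl} is well posed in $H^1$ (see~\cite{KNS}): for $u_0\in H^1$ and $\eta\in E$, it has a unique solution $u\in C(J;H^1)\cap L^2(J;H^2)$ with $u(0)=u_0$, and the map $S(u_0,\eta)=u(1)$ is continuous. Thus $u_k=S(u_{k-1},\eta_k)$. The next two definitions are variants of those in~\cite{KNS,N}.

\begin{definition}\label{D:sat}
Let $\aA$ be the algebra of real functions generated by $1$ and the functions $|\chi\varphi|^8$, $\varphi\in\HH$. We call $\HH$ \emph{saturating} if there is a non-empty open set $U\subset\{\chi>0\}$ such that every real function in $L^2$ orthogonal to $\aA$ vanishes a.e.\ on $U$.
\end{definition}

\begin{definition}\label{D:obs}
We call $\eta\in E$ \emph{observable} if there is a segment $I\subset(0,1)$ of positive length with the following property. If $b:I\to\R$ is H\"older continuous, $a_l:I\to\R$ are absolutely continuous with $|\dot a_l(t)|\le C(1+\|\eta(t)\|)$, and
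\begin{equation}\label{obs}
\sum_{l=1}^na_l(t)\eta^l(t)=b(t)\quad\text{for a.e.\ }t\in I,
\end{equation}
then $a_1=\dots=a_n=0$ on $I$.
\end{definition}

\begin{theorem}\label{T:main}
Suppose that $\HH$ is saturating, $\ell$ satisfies {\rm(N)}, $0\in\KK$, and $\ell$-a.e.\ $\eta$ is observable. Then $(u_k,\IP_u)$ has exactly one stationary measure $\mu\in\PP(H^1)$, and \eqref{mix} holds.
\end{theorem}

The proof uses three standard properties of the equation, which are verified in Section~\ref{S:4.1}. Let $Y=(1+\scH)^{1/6}$ and $\theta=e^{-\gamma/3}$.
\begin{description}
\item[(a)] There is $C_0>0$ such that, for $u\in H^1$ and $\eta\in\KK$,
$$
Y(S(u,\eta))\le\theta Y(u)+C_0,\qquad \scH(S(u,0))\le e^{-2\gamma}\scH(u).
$$
\item[(b)] For each $t_0\in(0,1)$, the solution is bounded in $H^{5/2}$ on $[t_0,1]$, uniformly for $(u_0,\eta)$ in a bounded subset of $H^1\times E$.
\item[(c)] If $u_0\in H^2$, then $u\in C(J;H^2)$. The map $S:H^2\times E\to H^2$ is $C^1$, the operator $D_uS(u_0,\eta)$ is compact, and $DS(u_0,\eta)(v_0,g)=v(1)$, where
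\begin{equation}\label{lin}
\dot v+Lv+DB(u)v=\chi g,\qquad v(0)=v_0,
\end{equation}
and $DB(u)v=ic\,(3|u|^4v+2|u|^2u^2\bar v)$.
\end{description}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $R=1+C_0/(1-\theta)$. By (a), the closed bounded set $\BB=\{Y\le R\}\subset H^1$ satisfies $S(\BB\times\KK)\subset\BB$. Let $X$ be the closure of $S(\BB\times\KK)$ in $H^2$. It is compact in $H^2$ by (b). Moreover, $0\in X\subset\BB$, so that $S(X\times\KK)\subset X$. We apply Theorem~\ref{T:crit} with $H=H^2$.

Condition (C) follows from (c) and Theorem~\ref{T:control} below. Let us check (R) with $\hat u=0$. By (a), the unforced trajectories starting in $X$ tend to zero uniformly in $H^1$. They stay in the compact set $X\subset H^2$, so they also tend to zero uniformly in $H^2$. Choose $m$ for which their $H^2$ norms at time $m$ are at most $\delta/2$. By uniform continuity on $X\times\KK^m$, there is $\varepsilon>0$ such that $\|u_m\|_{H^2}\le\delta$ whenever $\|\eta_1\|,\dots,\|\eta_m\|\le\varepsilon$. This event has probability $\ell(B_E(0,\varepsilon))^m>0$.

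Let $\mu$ and $\sigma$ be given by Theorem~\ref{T:crit}, and let $\varkappa=\min\{\sigma,2\gamma\}$. For any initial point $u\in H^1$, property (a) gives $Y(u_k)\le\theta^kY(u)+R-1$ almost surely. Hence $u_\tau\in X$ at the deterministic time $\tau=1+\lceil3\gamma^{-1}\log Y(u)\rceil$. If $\sup|f|+\Lip f\le1$ on $H^1$, the Markov property yields
$$
|\PPPP_kf(u)-\langle f,\mu\rangle|\le Ce^{-\varkappa(k-\tau)}\le Ce^{-\varkappa k}\big(1+\scH(u)\big),
$$
the first inequality being trivial for $k<\tau$. Integration with respect to $\lambda$ gives~\eqref{mix}. By dominated convergence, $\PPPP_k^*\lambda\to\mu$ weakly even when $\scH(\lambda)=\infty$, so $\mu$ is the only stationary measure.
\end{proof}

\section{Controllability of the linearised equation}\label{S:2}

The result of this section is deterministic.

\begin{theorem}\label{T:control}
Let $\HH$ be saturating, let $\eta\in E$ be observable, and let $u_0\in H^2$. Then the image of $D_uS(u_0,\eta)$ lies in the $H^2$-closure of the image of $D_\eta S(u_0,\eta)$.
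\end{theorem}

\begin{proof}
{\it Step 1. The adjoint equation.} Let $w_1\in H^{-2}$ annihilate the image of $D_\eta S$. By the Hahn--Banach theorem, it is enough to show that $w_1$ annihilates the image of $D_uS$. Solve backwards in time the problem
\begin{equation}\label{adj}
\dot w=L^*w+DB(u)^*w,\qquad w(1)=w_1,
\end{equation}
where $L^*=-(\nu-i)\Delta+\gamma$. The coefficients of $DB(u)^*$ belong to $C(J;H^2)$, so they are bounded multipliers of $H^s$ for $|s|\le2$. Hence $w\in C(J;H^{-2})$, and repeated use of Duhamel's formula, gaining half a derivative each time, gives $w\in C([0,1);H^{5/2})$. For a solution of~\eqref{lin}, we have
$$
(v(1),w_1)=(v_0,w(0))+\int_0^1(\chi g(t),w(t))\,\dd t.
$$
So our assumption reads
\begin{equation}\label{orth}
(\psi,w(t))=0\quad\text{for }\psi\in\chi\HH,\ t\in[0,1),
\end{equation}
and we must prove that $w(0)=0$.

Let $I$ be the segment in Definition~\ref{D:obs}. On $I$, the functions $u$ and $w$ are bounded in $H^{5/2}$ and have time derivatives in $L^2(I;L^2)$. By interpolation, both are H\"older continuous from $I$ to $H^2$.

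{\it Step 2. A differentiation rule.} By a \emph{polynomial} we mean a finite sum $P(u)=\sum p_{jk}(x)u^j\bar u^k$ with $p_{00}\in L^2$ and all other coefficients in $H^2$. We say that $P$ is \emph{null} if $(P(u(t)),w(t))=0$ for all $t\in I$. We claim that
\begin{equation}\label{rule}
\text{if $P$ is null and $\psi\in\chi\HH$, then the polynomial $DP(\cdot)\psi$ is null.}
\end{equation}
Indeed, for any polynomial $P$, equations~\eqref{cgl} and~\eqref{adj} give
\begin{equation}\label{der}
\frac{\dd}{\dd t}(P(u),w)=\sum_{l=1}^na_l\eta^l-b\quad\text{a.e.\ on }I,
\end{equation}
where
$$
a_l=\big(DP(u)(\chi\varphi_l),w\big),\qquad
b=\big(DP(u)(Lu+B(u)),w\big)-(P(u),\dot w).
$$
All these functions are H\"older continuous by Step~1. Formula~\eqref{der} for the polynomial $DP(\cdot)(\chi\varphi_l)$ shows that $a_l$ is absolutely continuous and $|\dot a_l|\le C(1+\|\eta\|)$. If $P$ is null, then \eqref{der} becomes~\eqref{obs}, so all the $a_l$ vanish. This is~\eqref{rule}.

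{\it Step 3. Null constants.} Let $\NN$ be the space of those $\zeta\in H^2$ for which $(\zeta,w(t))=0$ on $I$. Take $\zeta\in\NN$ and $\psi\in\chi\HH$. Differentiating $(\zeta,w)$ in time, we see that the polynomial $L\zeta+DB(u)\zeta$ is null. Its second term is homogeneous of degree four in $u$, so four applications of~\eqref{rule} turn it into the constant $24\,DB(\psi)\zeta$. Thus $\NN$ is invariant under $DB(\psi)$.

At each point $x$, the map $DB(\psi)$ is a real-linear transformation of $\C$. It is zero if $\psi(x)=0$, and otherwise it acts on the basis $\psi,i\psi$ by
$$
\psi\mapsto5c|\psi|^4\,i\psi,\qquad i\psi\mapsto-c|\psi|^4\psi.
$$
Its square is therefore the multiplication by $-5c^2|\psi|^8$. It follows that $\aA\NN\subset\NN$.

{\it Step 4. Conclusion.} By~\eqref{orth}, $\NN$ contains $\chi$, and hence also $DB(\chi)\chi=5ic\chi^5$. So, for $t\in I$, the functions $\chi\Re w(t)$ and $\chi^5\Im w(t)$ are orthogonal to $\aA$. As $\HH$ is saturating, $w=0$ on $I\times U$. Unique continuation (Proposition~\ref{P:uc}) gives $w=0$ on $I\times\T^3$. Since~\eqref{adj} is well posed in the direction of decreasing time, $w(0)=0$.
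\end{proof}

\section{Examples of saturating spaces and observable noises}\label{S:3}

\subsection{Saturating spaces}

Only case (i) below is needed for Theorem~A. Case (ii) serves for the comparison with~\cite{N}, and the limit used in its proof is taken from there.

\begin{proposition}\label{P:sat}
Let $M=\max\chi>0$. A finite-dimensional space $\HH\subset H^2$ containing $1$ is saturating in each of the following cases.
\begin{itemize}
\item[\rm(i)] The functions $\Re\varphi$, $\varphi\in\HH$, separate the points of $\T^3$.
\item[\rm(ii)] The set $\Lambda=\{\chi=M\}$ has non-empty interior $\OO$, the space $\HH$ is closed under conjugation, and the algebra $\HH_\infty$ generated by $\HH$ is dense in $L^2(\Lambda;\C)$.
\end{itemize}
\end{proposition}

\begin{proof}
By the Weierstrass theorem, the uniform closure $\bar\aA$ of $\aA$ contains $|\chi\varphi|$ for $\varphi\in\HH$. So it contains $\chi$ and, by polarisation, $\chi^2\Re(\varphi\bar\varphi')$ for $\varphi,\varphi'\in\HH$.

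(i) Let $U=\{\chi>0\}$. The functions $\chi$ and $\chi^2\Re\varphi$ vanish outside $U$, separate the points of $U$, and have no common zero in $U$. By the Stone--Weierstrass theorem, $\bar\aA$ contains every real continuous function vanishing outside $U$, which proves the claim.

(ii) The space $\HH$ is spanned by real and purely imaginary functions. So, for $\zeta\in\HH_\infty$, the function $\Re\zeta$ is a polynomial in the functions $\Re(\varphi\bar\varphi')$, and it agrees on $\Lambda$ with some $a\in\bar\aA$. If a real function $g$ is orthogonal to $\aA$, then
$$
\int_\Lambda g\Re\zeta\,\dd x=\lim_{k\to\infty}\int_{\T^3}g\,a\,(\chi/M)^k\,\dd x=0.
$$
Hence $g=0$ a.e.\ on $\Lambda$, and we can take $U=\OO$.
\end{proof}

For instance, (i) holds if $\HH$ contains $\cos\langle l,x\rangle$ and $\sin\langle l,x\rangle$ for all $l$ in a set generating the group $\Z^3$.

\subsection{The Haar noise}

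The following fact is due to~\cite{KNS}. Its proof is brief here because $b$ is H\"older continuous in Definition~\ref{D:obs}.

\begin{proposition}\label{P:haar}
If $\rho$ has bounded support, then the restriction to $J$ of the process~\eqref{noise} is almost surely observable.
\end{proposition}

\begin{proof}
Let $I=[\frac14,\frac34]$, and consider the indices $(j,m)$ with $\supp h_{jm}\subset I$. Let $t_{jm}$ be the midpoint of $\supp h_{jm}$, and let $\Xi_{jm}\in\R^{14}$ be the vector formed by the variables $\xi_{jm}$ of the processes $\eta^1,\dots,\eta^{14}$. Apply the second Borel--Cantelli lemma to a countable base of open boxes. We find that, almost surely, every point of $I\times(\supp\rho)^{14}$ is a limit point of $(t_{jm},\Xi_{jm})$ as $j\to\infty$.

Fix such a realisation, and let $a=(a_l)$ and $b$ be as in Definition~\ref{D:obs}. Since $q>1$, the function $\eta$ is bounded, so $a$ and $b$ are both H\"older continuous with some exponent $\alpha>0$. Multiply~\eqref{obs} by $h_{jm}$ and average over $\supp h_{jm}$. The Haar functions are orthogonal and $h_{jm}$ has mean zero, so
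$$
j^{-q}\,a(t_{jm})\cdot\Xi_{jm}=O(2^{-\alpha j})
$$
uniformly in $m$. Letting $j\to\infty$, we get $a(t)\cdot\Xi=0$ for all $t\in I$ and $\Xi\in(\supp\rho)^{14}$. The last set has an interior point, so $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $\chi\equiv0$, then (a) gives $\|u_k\|_{H^1}\le Ce^{-\gamma k/3}(1+\scH(u_0))$, and the result holds with $\mu=\delta_0$. Otherwise, the span $\HH$ of $\varphi_1,\dots,\varphi_{14}$ is saturating by Proposition~\ref{P:sat}(i). The pieces $\eta_k$ of~\eqref{noise} are i.i.d., and they are almost surely observable by Proposition~\ref{P:haar}. The products of the $\varphi_l$ with the Haar functions on $J$ form an orthogonal basis of $E$, and
$$
\sum_{j,m}\|j^{-q}h_{jm}\|_{L^2(J)}^2=\sum_jj^{-2q}<\infty.
$$
So (N) holds after normalisation. Finally, $0\in\KK$: the tail of the series is uniformly small, and any finite set of coefficients is small with positive probability because $\rho(0)>0$. Theorem~\ref{T:main} applies.
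\end{proof}

\begin{remark}\label{R:compare}
The paper~\cite{N} also has a version for general noises (Theorem~1.4 of the arXiv text). It assumes (N) and $0\in\KK$. It defines observability on an interval $[0,T]$, with Lipschitz $a_l$ and continuous $b$, and it defines saturation as in Proposition~\ref{P:sat}(ii), with $L^2(\OO;\C)$ in place of $L^2(\Lambda;\C)$.

That version follows from Theorem~\ref{T:main} under two provisos: almost every path of the noise is bounded on some segment $I\subset(0,T)$, and $\Lambda\setminus\OO$ has measure zero. Indeed, the $a_l$ of Definition~\ref{D:obs} are then Lipschitz on $I$, and multiplication by a cut-off in time extends~\eqref{obs} to $[0,T]$. The proof in~\cite{N} uses such provisos tacitly. It treats the coefficients $a_l$ in~\eqref{der} as Lipschitz although their derivatives contain $\eta$, and it identifies $\lim_k(\chi/M)^k$ with the indicator of $\OO$. We do not claim that version without them. Neither of them restricts Theorem~A.
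\end{remark}

\section{Appendix}

\subsection{A priori estimates}\label{S:4.1}

We verify properties (a)--(c) of Section~\ref{S:1.2}. The computations are the usual ones (cf.~\cite{KNS}) and are justified by Galerkin approximation. Put $f=\chi\eta$ and $Z=-\Delta u+c|u|^4u$. The equation reads $\dot u=-iZ+\nu\Delta u-\gamma u+f$, and $\frac{\dd}{\dd t}\scH(u)=(Z,\dot u)$. Since $(|u|^4u,\Delta u)\le0$ and $H^1\subset L^6$,
\begin{equation}\label{energy}
\frac{\dd}{\dd t}\scH(u)+\nu\|\Delta u\|_{L^2}^2+2\gamma\scH(u)\le(Z,f)\le C\|f\|_{H^1}\big(1+\scH(u)\big)^{5/6}.
\end{equation}
Hence $\dot Y+\frac\gamma3Y\le C(1+\|f\|_{H^1})$. Together with~\eqref{energy} for $f=0$, this gives (a).

For bounded data, \eqref{energy} also bounds $u$ in $L^\infty(J;H^1)$ and $y=\|u\|_{H^2}^2$ in $L^1(J)$. Agmon's inequality $\|u\|_{L^\infty}^2\le C\|u\|_{H^1}\|u\|_{H^2}$ then gives $\|B(u)\|_{H^1}\le Cy$, so the $H^2$ energy estimate takes the form
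$$
\dot y\le C(1+y)\,y+C\|f\|_{H^1}^2.
$$
Gronwall's lemma bounds $ty(t)$ on $J$, and it bounds $y(t)$ itself if $u_0\in H^2$. As $H^2$ is an algebra, (b) follows from Duhamel's formula on $[t_0/2,1]$ and the estimate
\begin{equation}\label{smooth}
\|e^{-tL}\|_{H^s\to H^{s+1/2}}\le Ct^{-1/4},\qquad0<t\le1.
\end{equation}
Finally, $B$ is a continuous polynomial map of $H^2$. The implicit function theorem, applied to Duhamel's formula in $C(J;H^2)$, shows that $S$ is $C^1$ with the derivative~\eqref{lin}. By~\eqref{smooth}, $D_uS$ is bounded from $H^2$ to $H^{5/2}$, so it is compact in $H^2$. This proves (c).

\subsection{Unique continuation}

The next result is classical; see~\cite{SS,FI} for a real principal part and~\cite{Fu} for a complex one. We include a proof in order to have the exact statement on the torus. It uses the spatial weight of~\cite{FI} and the commutator computation of~\cite{EKPV}.

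\begin{proposition}\label{P:uc}
Let $z\in\C$ with $\Re z\ne0$, let $I$ be an open interval, and let $U\subset\T^3$ be open and non-empty. Suppose that $w\in C(I;H^2)\cap C^1(I;L^2)$ satisfies $|\p_tw-z\Delta w|\le K|w|$ a.e.\ for some constant $K$, and that $w=0$ on $I\times U$. Then $w=0$ on $I\times\T^3$.
\end{proposition}

\begin{proof}
{\it Step 1. A Carleman estimate.} Take a smooth function $\psi\ge0$ with $|\nabla\psi|\ge1$ outside $U$. (Move the critical points of a Morse function into $U$ by a diffeomorphism, and rescale.) For $\lambda,s\ge1$, put $\phi=e^{\lambda\psi}\ge1$. Then $e^{s\phi}\Delta e^{-s\phi}=\Sigma+A$, where
$$
\Sigma=\Delta+s^2|\nabla\phi|^2,\qquad A=-2s\nabla\phi\cdot\nabla-s\Delta\phi.
$$
Write $z=\alpha+i\beta$ and $z(\Sigma+A)=T+T'$, where $T=\alpha\Sigma+i\beta A$ is symmetric and $T'=\alpha A+i\beta\Sigma$.

Let $f\in L^2(I;H^2)\cap W^{1,2}(I;L^2)$ have compact support in time and vanish on $I\times U$, and put $F=\p_tf-z(\Sigma+A)f$. All integrals, scalar products, and norms below are those of $L^2(I\times\T^3)$, and $C$ does not depend on $s$ or $\lambda$. Since $(\p_tf,Tf)=0$,
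\begin{equation}\label{c1}
\|F\|^2\ge\|Tf\|^2+2(Tf,T'f)=\|Tf\|^2+2|z|^2(\Sigma f,Af).
\end{equation}
Integrating by parts and using $D^2\phi=\lambda\phi\,(\lambda\nabla\psi\otimes\nabla\psi+D^2\psi)$, we find
\begin{align}
2(\Sigma f,Af)&=\int\Big(4s^3D^2\phi(\nabla\phi,\nabla\phi)|f|^2+4sD^2\phi(\nabla f,\nabla\bar f)-s(\Delta^2\phi)|f|^2\Big)\notag\\
&\ge4s^3\lambda^3(\lambda-C)\int\phi^3|f|^2-Cs\lambda\int\phi|\nabla f|^2-C_\lambda s\|f\|^2.\label{c2}
\end{align}
Another integration by parts shows that
$$
\Big|(Tf,\phi f)+\alpha\int\phi|\nabla f|^2\Big|\le Cs^2\lambda^2\int\phi^3|f|^2+Cs\lambda\int\phi^2|f||\nabla f|.
$$
As $\alpha\ne0$, Young's inequality gives
\begin{equation}\label{c3}
\int\phi|\nabla f|^2\le Cs^2\lambda^2\int\phi^3|f|^2+C_\lambda\|Tf\|\,\|f\|.
\end{equation}
Combining~\eqref{c1}--\eqref{c3} and absorbing $\|Tf\|$, we obtain
$$
\|F\|^2\ge4|z|^2s^3\lambda^3(\lambda-C)\int\phi^3|f|^2-C_\lambda s^2\|f\|^2.
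$$
Fix a sufficiently large $\lambda$. Then $s^{3/2}\|f\|\le\|F\|$ for all large $s$.

{\it Step 2. A cut-off in time.} Let $[t_0-\tau,t_0+\tau]\subset I$ and $N>\tau^{-1}\max\phi$. Apply Step~1 to
$$
f=\vartheta(t)e^{s\phi}w,\qquad\vartheta(t)=\max\big\{e^{-Ns|t-t_0|}-e^{-Ns\tau},\,0\big\}.
$$
Then $F=0$ for $|t-t_0|>\tau$, while for $|t-t_0|<\tau$,
$$
|F|\le(K+Ns)|f|+Ns\,e^{s(\phi-N\tau)}|w|.
$$
For large $s$, the first term is absorbed by $s^{3/2}\|f\|$. The second tends to zero in $L^2$, so $\|f\|\to0$ as $s\to\infty$. But $\vartheta e^{s\phi}\to\infty$ for $|t-t_0|<1/N$. By Fatou's lemma, $w$ vanishes at these times. Since $t_0\in I$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
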